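\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dy}{\mathrm{d}y}
\DeclareMathOperator{\VolD}{VolD}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}

\begin{document}

\title{Volume distortion by shearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonsingular integer matrix $M$ determines an ascending HNN extension $\Gamma_M$ of $\Z^k$. We give a short proof of Bennett's theorem computing the $k$-volume distortion of $\Z^k$ in $\Gamma_M$, by comparing a retraction with a sheared copy of itself. The proof does not need $M$ to be diagonalizable, and it supplies a logarithmic factor missing from one case of the original statement. We also give a direct proof of Gersten's conjecture on area distortion, which Bennett deduced from her computation.
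\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A cycle that is expensive to fill inside a subspace may become cheap once the filling is allowed to leave it. Volume distortion, introduced by Gersten \cite{gersten} for areas and by Bennett \cite{bennett} in all dimensions, records how large the saving can be.

\begin{definition}
Let $H\le G$ be groups. Choose a $K(G,1)$ complex with finite $k$-skeleton that contains a $K(H,1)$ subcomplex, and let $Y\subset X$ be the universal covers. Write $\FV_Y(z)$ and $\FV_X(z)$ for the least volume of a $k$-chain with boundary $z$ in $Y$ and in $X$. The \emph{$k$-volume distortion} of $H$ in $G$ is
$$\VolD^k(n)=\max\{\FV_Y(z)\mid z \text{ a $(k-1)$-cycle in } Y,\ \FV_X(z)\le n\}.$$
\end{definition}

Our ambient groups are
$$\Gamma_M=\langle x_1,\dots,x_m,t\mid [x_i,x_j]=1,\ tx_it^{-1}=\phi(x_i)\rangle,$$
where $M$ is a nonsingular $m\times m$ integer matrix and $\phi(x_i)=x_1^{M_{1i}}\cdots x_m^{M_{mi}}$. The subgroup is always $\Z^m=\langle x_1,\dots,x_m\rangle$. These pairs are the subject of the following conjecture, which we take from \cite{bennett}.

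\begin{conjecture}[Gersten \cite{gersten}]\label{conj}
For $m\ge3$, the matrices $M\in \mathrm{GL}(m,\Z)$ for which $\Z^m$ is area undistorted in $\Gamma_M$ are precisely those of finite order.
\end{conjecture}

Bennett proved this, without assuming $\det M=\pm1$, and conjectured the analogue for higher volumes \cite[Theorem 1.1.1, Conjecture 4]{bennett}. One argument gives both.

\begin{theorem}\label{area}
Let $2\le k<m$. Then $M$ has finite order exactly when $\Z^m$ is $k$-volume undistorted in $\Gamma_M$, and also exactly when $\Z^m$ is area undistorted in $\Gamma_M$.
\end{theorem}

The main result concerns the top dimension $k=m$. For diagonalizable $M$ it is Bennett's \cite[Theorem 1.1.2 and \S4.4.1]{bennett}, apart from the correction in Remark \ref{correction}.

\begin{theorem}\label{main}
Let $M$ be a nonsingular $k\times k$ integer matrix, $k\ge2$, whose eigenvalues have absolute values $\lambda_1,\dots,\lambda_k$, and let $d=|\det M|$. If $d=1$, then $\Z^k$ is $k$-volume undistorted in $\Gamma_M$. If $d>1$, then
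$$\VolD^k(n)\asymp \frac{n^{1+\beta}}{(\log n)^{r\beta}},\qquad\text{where}\quad \beta=\frac{\log d}{\log\alpha},\quad \alpha=\frac1d\prod_{i=1}^k\max\{\lambda_i,d\},$$
and where $r=1$ if $d$ or $-d$ is an eigenvalue of $M$, and $r=0$ otherwise.
\end{theorem}

In particular Jordan blocks have no effect in the top dimension, as Bennett expected \cite[Conjecture 3]{bennett}.

\begin{remark}\label{correction}
The statement in \cite{bennett} is divided according to the number of eigenvalues off the unit circle. If there are none, then $d=1$ and the distortion is linear. If there is one, it equals $\pm d$, so $r=1$ and $\alpha=d^{k-1}$. We then get $(n^k/\log n)^{1/(k-1)}$, which is her formula because the Lambert function satisfies $W(n)\sim\log n$.

If there are two or more, her formula is $n^{1+\beta}$. This agrees with Theorem \ref{main} except when $d>1$ and $r=1$, and in that case it is too large. For example,
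$$M=\begin{pmatrix}2&0&0\\0&2&1\\0&1&1\end{pmatrix}$$
has three distinct eigenvalues, all off the unit circle, and its distortion is $n^{1+\beta}/(\log n)^\beta$ with $\beta=\log2/\log(3+\sqrt5)$. The discrepancy arises because the proof of \cite[Theorem 4.4.2]{bennett} treats $\lambda_i<d$ and $\lambda_i>d$ but omits $\lambda_i=d$.
\end{remark}

The proof in \cite{bennett} moves the problem to a solvable Lie group, using quasi-isometry invariance, a deformation lemma for Lipschitz chains, and the reduction to absolute Jordan form from \cite{farbmosher}. It then cuts a filling in two, finds cylinders in its coordinate projections, and applies the Loomis--Whitney inequality. Conjecture \ref{conj} takes a further computation with Jordan blocks and an analysis of four cases.

We work in a single cell complex, with Stokes' theorem, degree and linear algebra as the only tools. The new step is a shear. It shows that if a cycle has a small filling in $X$, then its filling in $Y=\R^k$ is changed little by every translation in a certain large box. A nonzero function cannot be nearly invariant under a set of translations much larger than its support, and this gives the upper bound. The boundary of the same box gives the lower bound. Theorem \ref{area} is proved separately in \S\ref{areasec}, by applying a fixed power of $M$ to a very large cube.

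\subsection{Acknowledgements}

Several ingredients come from earlier work. The use of a cutoff height, and of boxes pushed up to that height as extremal cycles, is taken from Bennett \cite{bennett}. She in turn credits ideas of Brady and Forester \cite{bradyforester}, who found the exponent $1+\beta$ in the two-dimensional Dehn function of $\Gamma_M$ for a family of $2\times2$ matrices. The map $(p,\eta)$ of \S\ref{model} is a cellular version of the projection of the Farb--Mosher model space \cite{farbmosher} to a Lie group. Bounding fillings from below by integrating closed forms is the standard calibration method. The averaging over translations is the transport argument of Varopoulos and of Coulhon and Saloff-Coste \cite{csc}; see also \cite[6.43]{gromov}. The principle that unbounded monodromy forces distortion appears, for homotopy groups, in work of Manin \cite{manin}.

\section{Background}

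\subsection{Definitions}

We write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$ and all $n\ge2$, and $f\asymp g$ if also $g\preceq f$. A subgroup is \emph{undistorted} if the relevant distortion function is $\preceq n$.

\subsubsection{Area distortion}

The area of a word representing the identity is the least number of conjugates of relators and their inverses whose product is freely equal to it. We use the presentation of $\Gamma_M$ above and its commutator subpresentation of $\Z^m$. The \emph{area distortion} at $n$ is the largest value of $\Area_{\Z^m}(w)$ over words $w$ in the $x_i$ that represent the identity and have $\Area_{\Gamma_M}(w)\le n$. This is the homotopical counterpart of $\VolD^2$.

\subsubsection{Volume distortion}

Chains are finite and cellular, with integer coefficients. The \emph{volume} $|c|$ of a chain is the sum of the absolute values of its coefficients. In $\R^k$, tiled by unit cubes, we identify a $k$-chain $f$ with the integer-valued function given by its coefficients, so that $|f|$ is its $L^1$ norm. There are no nonzero $k$-cycles in $\R^k$, so each $(k-1)$-cycle has exactly one filling there.

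\section{General theory}

\subsection{Equivalence of definitions}

The following standard observation lets us choose a convenient complex.

\begin{lemma}
Up to $\asymp$, the function $\VolD^k$ depends only on the pair $(G,H)$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ and $(X',Y')$ be two choices. By asphericity there are equivariant chain maps $a\colon C_*(X)\to C_*(X')$ and $b\colon C_*(X')\to C_*(X)$ that respect the subcomplexes, and an $H$-equivariant chain homotopy $S$ on $C_*(Y)$ with $1-ba=\partial S+S\partial$. There are finitely many orbits of cells of dimension at most $k$, so in these dimensions $a$, $b$, $S$ and $\partial$ multiply volume by at most some $C$. If $\FV_X(z)\le n$, then $|z|\le Cn$, and $az$ has a filling $c$ in $Y'$ with $|c|\le\VolD^k_{(X',Y')}(Cn)$. The chain $bc+Sz$ fills $z$ in $Y$ with volume at most $C|c|+C^2n$. Now exchange the two pairs.
\end{proof}

\subsection{The mapping torus}\label{model}

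From now on $C$ denotes a positive constant that depends only on $M$ and may change from one occurrence to the next.

Let $Y=\R^m$, tiled by unit cubes. Let $\gamma_i\colon\R\to Y$ be the edge path with $\gamma_i(0)=0$ that reads $\phi(x_i)$ at constant speed between any two consecutive integers, and put
$$F(y)=\gamma_1(y_1)+\dots+\gamma_m(y_m).$$
The map $F$ is piecewise linear. It is cellular because $F(y)$ has no more non-integer coordinates than $y$ does, and we also write $F$ for the induced chain map. We have $F(y+a)=F(y)+Ma$ for $a\in\Z^m$, so $F-M$ is bounded and $F$ descends to the torus $T=Y/\Z^m$.

The resulting mapping torus is a finite $K(\Gamma_M,1)$ containing $T$, and its $2$-skeleton is the presentation complex. Its universal cover $X$ is the union of the translates of a slab $Y\times[0,1]$, in which $(y,0)$ is glued to $F(y)\in Y$ and $(y,1)$ to $t\cdot y$. For a cycle $z$ in $Y$, the chain $z\times[0,1]$ has boundary $\pm(t\cdot z-Fz)$. Hence
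\begin{equation}\label{push}
\FV_X(Fz)\le \FV_X(z)+|z|.
\end{equation}

Let $\Gamma_M$ act on $\R^m\times\R$ by $x_i(y,s)=(y+e_i,s)$ and $t(y,s)=(My,s+1)$. On the slab, the formula
$$(y,s)\longmapsto\big((1-s)F(y)+sMy,\ s\big)$$
is compatible with the gluings and with the stabilizer $t\Z^mt^{-1}$. It therefore extends to an equivariant map $(p,\eta)\colon X\to\R^m\times\R$, which is $y\mapsto(y,0)$ on $Y$. We think of $p$ as a retraction and $\eta$ as the height.

Fix finitely many cubes in $Y$ and prisms in the slab that represent the orbits of cells. Parametrize each by a unit cube, and carry these parametrizations to all cells by the group action. If $\sigma$ is a representative and $g$ has exponent sum $j$ in $t$, we say that $g\sigma$ has \emph{level} $j$. Such a $g$ acts on $\R^m$ by $M^j$ followed by a translation. So on every cell of level $j$ we have, almost everywhere,
\begin{equation}\label{cell}
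j\le\eta\le j+1,\qquad \|D\eta\|\le1,\qquad \|M^{-j}Dp\|\le C.
\end{equation}

\section{Abelian-by-cyclic groups}

\subsection{Volume distortion}

In this subsection $m=k$, and $d,\alpha,\beta,r$ are as in Theorem \ref{main}. We first construct the box. Property (b) below will give the upper bound, and property (c) the lower bound.

\begin{lemma}\label{box}
Suppose $d>1$. For each integer $h\ge1$, put $n_h=(h+1)^r\alpha^h$. There is a linear automorphism $L=L_h$ of $\R^k$ such that
\begin{enumerate}
\item[(a)] the box $P=L([0,1]^k)$ has $\vol P=d^hn_h$;
\item[(b)] $L=\sum_{j=0}^h d^{h-j}M^jB_j$ for some matrices $B_j$ with $\|B_j\|\le C$;
\item[(c)] $\sum_{j=0}^h d^{h-j}\|L^{-1}M^j\|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\R^k$ into the $M$-invariant subspaces $E_<$, $E_=$, $E_>$ on which the eigenvalues have absolute value less than, equal to, and greater than $d$.

We claim that $\dim E_==r$. Let $\lambda$ be an eigenvalue with $|\lambda|=d$, of degree $e$ over $\Q$. Since $\bar\lambda=d^2/\lambda$ has the same minimal polynomial, $x\mapsto d^2/x$ permutes the roots of that polynomial, whose constant term is therefore $\pm d^e$. But the characteristic polynomial of $M$ is a product of monic irreducible integer polynomials, and has constant term $\pm d$. So it has at most one such factor, counted with multiplicity, and $e=1$. This proves the claim, and shows that $M=\pm d$ on $E_=$.

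Define $L$ and the $B_j$ on the three summands by the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 & L & B_j & d^{h-j}L^{-1}M^j\\ \hline
E_< & d^h & 1\text{ if } j=0,\text{ else } 0 & (M/d)^j\\
E_= & (h+1)d^h & (M/d)^{-j}=\pm1 & \pm1/(h+1)\\
E_> & M^h & 1\text{ if } j=h,\text{ else } 0 & (dM^{-1})^{h-j}
\end{array}
$$
Then (b) holds, and $|\det L|=(h+1)^r\prod_i\max\{\lambda_i,d\}^h$, which is (a). The last column gives (c), since the powers of an operator of spectral radius less than $1$ have summable norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be a $k$-chain in $X$ whose boundary is a nonzero cycle in $Y$, and let $f$ be the filling of $\partial u$ in $Y$. We must bound $|f|$ in terms of $|u|$.

Suppose that $q\colon X\to\R^k$ is continuous, is piecewise polynomial on each cell, and restricts on $Y$ to translation by a vector $v$. For any smooth $\psi\colon\R^k\to[-1,1]$, the $k$-form $\psi\,\dy$ is exact. Since $u-f$ is a cycle, Stokes' theorem gives
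\begin{equation}\label{stokes}
\int_{\R^k} f(y-v)\,\psi(y)\,\dy=\int_u q^*(\psi\,\dy).
\end{equation}
By \eqref{cell}, we have $|\det Dp|\le Cd^j$ on cells of level $j$. If $d=1$, take $q=p$ and $v=0$ in \eqref{stokes}. The supremum over $\psi$ gives $|f|\le C|u|$, which finishes this case.

Assume now that $d>1$, and let $\Phi(n)=n\,(n/(\log n)^r)^\beta$ be the function in the theorem. We have $\alpha\ge d^{k-1}\ge2$, so $0<\beta\le1$ and $\Phi$ is increasing for $n\ge2$. The ratios $n_{h+1}/n_h$ are bounded. Also $\log n_h$ is comparable to $h$ and $\alpha^\beta=d$, so
\begin{equation}\label{phi}
C^{-1}d^hn_h\le\Phi(n_h)\le Cd^hn_h.
\end{equation}

\medskip
\noindent\emph{The upper bound.}
Let $h\ge1$, and let $P$ be the box of Lemma \ref{box}. We claim that
\begin{equation}\label{shift}
\int_{\R^k}|f(y-v)-f(y)|\,\dy\le Cd^h|u|\qquad\text{for all } v\in P.
\end{equation}
By (b), we can write $v=\sum_{j=0}^hd^{h-j}M^jw_j$ with $\|w_j\|\le C$. Let $\xi\colon\R\to\R^k$ be the path that equals $v$ on $(-\infty,0]$, has velocity $-d^{h-j}M^jw_j$ on $[j,j+1]$ for $0\le j\le h$, and equals $0$ on $[h+1,\infty)$. Shear the retraction by setting
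$$q=p+\xi\circ\eta.$$
On $Y$ this is translation by $v$. On cells of level $j>h$ we have $q=p$, and on cells of level $j<0$ we have $Dq=Dp$. On a cell of level $0\le j\le h$,
$$M^{-j}Dq=M^{-j}Dp-d^{h-j}\,w_j\,D\eta .$$
The matrices $M^{-j}Dp$ and $w_j\,D\eta$ are bounded by \eqref{cell}, and every column of the second is a multiple of $w_j$. When we expand the determinant by columns, the terms that use the second matrix more than once vanish. Thus $|\det Dq|\le d^j\cdot Cd^{h-j}=Cd^h$.

Now subtract \eqref{stokes} for $p$ from \eqref{stokes} for $q$. The cells of level greater than $h$ cancel, and every other cell of $u$, counted with multiplicity, contributes at most $Cd^h$. The supremum over $\psi$ gives \eqref{shift}.

Choose the least $h\ge1$ for which $\vol P=d^hn_h\ge2|f|$. By minimality, and since $|f|\ge1$, we have $d^hn_h\le C|f|$. As $f$ is integer-valued, its support has measure at most $|f|$. So for each $y$, we have $f(y-v)=0$ for at least half of the $v\in P$. Averaging \eqref{shift} over $P$ therefore gives
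$$\tfrac12|f|\le Cd^h|u|.$$
It follows that $n_h\le C|u|$, and by \eqref{phi} that $|f|\le d^hn_h\le C\Phi(C|u|)$. Thus $\VolD^k\preceq\Phi$.

\medskip
\noindent\emph{The lower bound.}
Fix $h\ge1$. For $0\le j\le h$, let $P_j=M^{-j}P$, and let $c_j$ be the sum of the positively oriented closed unit cubes that meet $P_j$. Then
$$\FV_Y(\partial c_0)=|c_0|\ge d^hn_h.$$
We will show that $\FV_X(\partial c_0)\le Cn_h$.

Since $F-M$ is bounded, there is a radius $R$, depending only on $M$, with the following property. For each unit cube $Q$, the ball $U_Q$ of radius $R$ about its center contains $Q$, and contains $MQ'$ for every unit cube $Q'$ such that $F(Q')$ meets $Q$. Let $a_j$ be the number of cubes $Q$ for which $U_Q$ meets $\partial P_j$, and let $\varepsilon$ be the sign of $\det M$. Then
\begin{equation}\label{edge}
|c_h|\le n_h+a_h,\qquad |\partial c_j|\le 2ka_j,\qquad |c_j-\varepsilon Fc_{j+1}|\le Ca_j\quad(j<h).
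\end{equation}
The first inequality holds because $\vol P_h=n_h$, and the second because each face of $\partial c_j$ belongs to a cube that meets $\partial P_j$. For the third, consider the coefficient of $Q$ in $Fc_{j+1}$. Only the boundedly many cubes $Q'$ above can contribute to it, so it is bounded. If $U_Q$ misses $P_j$, none of them occurs in $c_{j+1}$, and the coefficient is $0$. If $U_Q\subset P_j$, all of them occur, and the coefficient is the degree of the proper map $F$. This degree is $\varepsilon$, since $F-M$ is bounded. In both cases $Q$ does not occur in $c_j-\varepsilon Fc_{j+1}$, which proves \eqref{edge}.

The map $L^{-1}M^j$ divides volumes by $d^{h-j}n_h$. It carries the cubes counted by $a_j$ into the neighborhood of $\partial[0,1]^k$ of radius $2R\|L^{-1}M^j\|$. This radius is bounded, by (c), so the neighborhood has measure at most $C\|L^{-1}M^j\|$. Using (c) again,
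$$\sum_{j=0}^ha_j\le Cn_h\sum_{j=0}^hd^{h-j}\|L^{-1}M^j\|\le Cn_h.$$
For $j<h$, inequality \eqref{push} gives
$$\FV_X(\partial c_j)\le|c_j-\varepsilon Fc_{j+1}|+|\partial c_{j+1}|+\FV_X(\partial c_{j+1}).$$
Summing over $j$ and using \eqref{edge}, we get $\FV_X(\partial c_0)\le |c_h|+C\sum_j a_j\le Cn_h$.

Thus $\VolD^k(Cn_h)\ge d^hn_h$ for all $h\ge1$. Given $n\ge2$, take the least $h\ge1$ with $n_h\ge n$. Then $n_h\le Cn$, and \eqref{phi} gives $\Phi(n)\le\Phi(n_h)\le C\VolD^k(Cn)$.
\end{proof}

\subsection{Area distortion}\label{areasec}

We return to $2\le k<m$. Nothing from the previous subsection is needed.

\begin{proof}[Proof of Theorem \ref{area}]
The cellular boundary maps of the torus $T$ vanish. So a $k$-chain $c$ in $Y$ projects to an element
$$[c]\in C_k(T)=H_k(T)=\Lambda^k\Z^m,$$
and $[Fc]=A[c]$, where $A=\Lambda^kM$. As $Y$ is contractible, $[c]$ depends only on $\partial c$. Hence $\FV_Y(\partial c)\ge\|[c]\|_1$.

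Let $e$ be a standard basis vector of $\Lambda^k\Z^m$, and let $c$ be the corresponding coordinate $k$-cube of side $N$, so that $[c]=N^ke$. Fix $h\ge0$ and put $z=F^h\partial c$. By the previous paragraph and \eqref{push},
\begin{equation}\label{cube}
\FV_Y(z)\ge N^k\|A^he\|_1,\qquad \FV_X(z)\le N^k+\sum_{j=0}^{h-1}|F^j\partial c|\le N^k+C_hN^{k-1},
\end{equation}
where $C_h$ does not depend on $N$.

For $k=2$, the same two estimates hold for the areas in $\Z^m$ and in $\Gamma_M$ of the word $\phi^h([x_a^N,x_b^N])$ that traces $z$. The first holds because a van Kampen diagram gives a filling chain. The second holds because $twt^{-1}$ can be rewritten as $\phi(w)$ with one relator for each letter of $w$, which is the analogue of \eqref{push}.

Suppose that $k$-volume is undistorted, or that $k=2$ and area is undistorted. Letting $N\to\infty$ in \eqref{cube} bounds $\|A^he\|_1$ independently of $h$. So the nonsingular integer matrix $A$ has only finitely many distinct powers, and $A^s=I$ for some $s\ge1$. Then $M^s$ preserves every $k$-dimensional subspace of $\R^m$. Since $k<m$, every line is an intersection of such subspaces, so $M^s$ is a scalar. Its $k$th power is $1$, and thus $M^{2s}=I$.

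Conversely, suppose $M^s=I$ with $s\ge1$. Then $\Gamma'=\Z^m\times\langle t^s\rangle$ has finite index in $\Gamma_M$, so $X/\Gamma'$ is a finite complex containing $T$. Because $T$ is aspherical, the projection $\Gamma'\to\Z^m$ is induced by a cellular retraction $X/\Gamma'\to T$. Lift it to a retraction $X\to Y$. There are finitely many $\Gamma'$-orbits of cells, so the lift sends each $k$-cell to a chain of bounded volume, and the boundary of each $2$-cell to a loop of bounded area. Applying it to a least filling, or to a least van Kampen diagram, shows that both distortion functions are linear.
\end{proof}

\end{document}
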